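\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sh}{sh}
\newcommand{\R}{\mathbb R}
\newcommand{\hyp}{\mathbb H^2}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\On}{\mathrm O(n)}
\newcommand{\ort}{\mathcal O_\Sigma}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Yy}{\mathcal Y}
\newcommand{\Ll}{\mathcal L(\R^{2n})}
\newcommand{\aw}{\bar{\mathfrak a}^+}
\newcommand{\ellC}{\ell^{\aw}}
\newcommand{\ellF}{\ell^F}
\newcommand{\ellR}{\ell^R}
\newcommand{\tA}{{}^t\!A}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{theorintro}{Theorem}
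\renewcommand{\thetheorintro}{\Alph{theorintro}}
\newtheorem*{Bas}{Basmajian's identity}
\theoremstyle{definition}
\newtheorem{definition}[theor]{Definition}
\newtheorem{remark}[theor]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the Basmajian-type inequalities]{A short proof of the Basmajian-type inequalities\\ for maximal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the inequalities of Fanoni and Pozzetti between the boundary length of a maximal representation and the lengths of its orthotubes, and of the rigidity in each case of equality. Their measure-zero theorem is replaced by summing cross-ratios in two ways over the edges of an ideal triangulation.
\end{abstract}
\maketitle

\section{Introduction}

The boundary length of a hyperbolic surface can be recovered from its orthogeodesics, the geodesic arcs that meet the boundary at a right angle at both ends.

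\begin{Bas}[\cite{Bas}]
On a compact hyperbolic surface $\Sigma$ with nonempty geodesic boundary,
\[
\ell(\partial\Sigma)=4\sum_\alpha\log\coth\frac{\ell(\alpha)}2,
\]
where $\alpha$ runs over the unoriented orthogeodesics.
\end{Bas}

The summands measure disjoint intervals of $\partial\Sigma$, so the inequality $\geq$ is easy. The content of the identity is that these intervals leave nothing of positive length uncovered. Fanoni and Pozzetti \cite{FP} extended it to maximal representations into $\Sp(2n,\R)$, where it becomes a pair of two-sided inequalities, and there too the main work is to show that nothing is left over. The aim of this note is to obtain their theorem from a short counting argument.

\subsection{Identities in higher Teichm\"uller theory}
Labourie and McShane \cite{LM} showed how cross-ratios can be used to carry identities from hyperbolic geometry to representations of higher rank. For Hitchin representations, Basmajian's identity is due to Vlamis and Yarmola \cite{VY}. They double the representation, and then use the $C^{1+\alpha}$ regularity of its limit curve and an ergodicity theorem.

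That regularity is not available for maximal representations. The proof in \cite{FP} constructs a holomorphic double, and takes from \cite{BILW} the continuity of its boundary map and the fact that it is a quasi-isometric embedding. A series of estimates on monotone paths of symmetric matrices then shows that the gaps fill a definite proportion of every interval. Doubles also appear in the related work of Yao \cite{Yao} on critical exponents of $\Theta$-positive representations.

\subsection{Main results}
Throughout, $\Sigma$ is a compact connected oriented surface with nonempty boundary and negative Euler characteristic, and $\Gamma=\pi_1(\Sigma)$. A representation $\rho:\Gamma\to\Sp(2n,\R)$ acts on the Siegel space, where we measure vectorial, Finsler and Riemannian lengths $\ellC$, $\ellF$ and $\ellR$. The vector $\ellC$ has coordinates $\ellC_1\geq\dots\geq\ellC_n$. The length of $\gamma\in\Gamma$ is the translation length of $\rho(\gamma)$, and that of $\partial\Sigma$ is the sum over its components. Orthogeodesics are replaced by \emph{orthotubes}. We write $\ort$ for the set of unoriented orthotubes, and $\ort(\gamma)$ for the set of those issuing from the boundary component represented by $\gamma$. All these notions are those of \cite{FP} and are recalled below.

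\begin{theorintro}[Fanoni--Pozzetti]\label{thm:main}
Let $\rho:\Gamma\to\Sp(2n,\R)$ be maximal, and suppose that it sends peripheral elements to Shilov hyperbolic elements. Then
\begin{gather}
2n\sum_{\alpha\in\ort}\log\coth\frac{\ellC(\alpha)_n}{2}\ \geq\ \ellF(\partial\Sigma)\ \geq\ 2n\sum_{\alpha\in\ort}\log\coth\frac{\ellF(\alpha)}{n},\tag{A1}\label{A1}\\
4\sqrt n\sum_{\alpha\in\ort}\log\coth\frac{\ellC(\alpha)_n}{2}\ \geq\ \ellR(\partial\Sigma)\ \geq\ 4\sqrt n\sum_{\alpha\in\ort}\log\coth\frac{\ellR(\alpha)}{2\sqrt n}.\tag{A2}\label{A2}
\end{gather}
If $\rho$ is a diagonal embedding of a hyperbolization, possibly twisted by a homomorphism to $\On$, all four inequalities are equalities. Otherwise all four are strict.
\end{theorintro}

On the way we recover the cross-ratio identity of \cite{FP}. In terms of lengths it reads as follows.

\begin{theorintro}[Fanoni--Pozzetti]\label{thm:id}
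Under the same hypotheses, every primitive peripheral element $\gamma$ satisfies
\[
\ellF(\gamma)=\sum_{\alpha\in\ort(\gamma)}\ \sum_{j=1}^n\log\coth\frac{\ellC(\alpha)_j}{2}.
\]
\end{theorintro}

Our proof uses no double, no Anosov property, no measure theory and no distortion estimate. Apart from basic facts on the Siegel space, its only input is the characterization of maximal representations by Burger, Iozzi and Wienhard (Theorem \ref{thm:BIW}), which is also the starting point of \cite{FP}. The new step is in Lemma \ref{lem:edge} and Proposition \ref{prop:small}: the successive remainders of the series tend to zero because \emph{their sum is finite}, and this follows from the symmetry of the cross-ratio.

Several ingredients have earlier sources. Summing along the tree dual to a triangulation goes back to Bowditch's proof of McShane's identity \cite{Bow}, extended by Labourie and Tan \cite{LT}. Doan \cite{Doan} used such a tree, with trigonometric relations between neighboring orthogeodesics, to reprove the classical Basmajian identity. Our finiteness argument is modeled on a classical one for Fuchsian groups of the second kind, whose Poincar\'e series converge at exponent one because disjoint arcs of a circle have finite total length (see \cite{Nic} for background). If a positive cross-ratio is viewed as a geodesic current \cite{MZ,BIPP}, it is a form of Poincar\'e recurrence. Finally, we follow \cite{FP} for Lemma \ref{lem:ortho}, for the use of the convexity of $\log\coth$, for bounding other remainders by the Finsler one, and for detecting diagonal embeddings through an invariant circle of Lagrangians. These steps are proved here in full.

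\subsection{Plan of the paper}
Section \ref{sec:siegel} fixes notation for the Siegel space. In Section \ref{sec:max} we determine the cyclic order of the Lagrangians fixed by peripheral elements, and in Section \ref{sec:ortho} we compute the lengths of orthotubes. After an outline in Section \ref{sec:strategy}, we prove Theorem \ref{thm:id} in Section \ref{sec:identity} and Theorem \ref{thm:main} in Section \ref{sec:ineq}.

\section{The Siegel space}\label{sec:siegel}

The material in this section is standard; see \cite[Sections 2 and 4]{BP}. For $X,Y\in\Sym(n,\R)$ we write $X<Y$ (resp.\ $X\leq Y$) if $Y-X$ is positive definite (resp.\ semidefinite). The group $\Sp(2n,\R)$ acts by fractional linear transformations on
\[
\Xx=\{X+iY\mid X,Y\in\Sym(n,\R),\ Y>0\}.
\]

\subsection{Lagrangians}
Let $\Ll$ be the space of Lagrangians and $l_\infty=\langle e_1,\dots,e_n\rangle$. We identify $X\in\Sym(n,\R)$ with the column span of $\binom{X}{\Id}$, which gives a chart for the Lagrangians transverse to $l_\infty$. The group is transitive on transverse pairs. An element fixing $l_\infty$ acts in the chart by $X\mapsto AX\tA+S$, where $A\in\GL(n,\R)$ is its restriction to $l_\infty$. So the stabilizer of $(l_\infty,0)$ is $\GL(n,\R)$, and that of $(l_\infty,0,\Id)$ is $\On$.

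A tuple $(l_1,\dots,l_m)$ is \emph{maximal} if $(l_i,l_j,l_k)$ lies in the orbit of $(l_\infty,0,\Id)$ whenever $i<j<k$. Maximality is preserved by cyclic permutations, and
\begin{equation}\label{eq:max}
(l_\infty,X_1,\dots,X_m)\text{ is maximal}\iff X_1<\dots<X_m.
\end{equation}

\subsection{Distances}
Any pair of points of $\Xx$ can be moved to $(i\Id,\,i\diag(e^{v_1},\dots,e^{v_n}))$ for a unique vector $v$ in $\aw=\{v_1\geq\dots\geq v_n\geq0\}$. This vector is their \emph{vectorial distance}. Their \emph{Finsler} and \emph{Riemannian} distances are $\frac12\sum v_j$ and $(\sum v_j^2)^{1/2}$.

An element $g\in\Sp(2n,\R)$ is \emph{Shilov hyperbolic} if it is conjugate to $\diag(A,\tA^{-1})$, where the eigenvalues of $A$ satisfy $|a_1|\geq\dots\geq|a_n|>1$. Its \emph{attracting} and \emph{repelling} Lagrangians are the invariant subspaces belonging to the eigenvalues of modulus larger and smaller than one. They are transverse. The vectorial translation length of $g$ is
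\[
\ellC(g)=(2\log|a_1|,\dots,2\log|a_n|),
\]
and its translation lengths $\ellF(g)$ and $\ellR(g)$ are obtained from this vector by the two formulas above \cite{Ben,Par}.

\subsection{The cross-ratio}
If $0<X<Y$, the matrix $X^{-1}Y$ is diagonalizable with eigenvalues larger than one. We put
\[
D(X,Y)=\log\det Y-\log\det X,\qquad M(X,Y)=\min\{t\mid Y\leq e^tX\}.
\]
These are the sum and the maximum of the logarithms of those eigenvalues. Along increasing chains of matrices, $D$ is additive and $M$ is subadditive. Moreover
\begin{equation}\label{eq:DM}
0<\tfrac1nD(X,Y)\leq M(X,Y)\leq D(X,Y),
\end{equation}
and $M(X,Y)=\frac1nD(X,Y)$ exactly when $Y$ is a multiple of $X$.

Given a maximal quadruple, choose a basis of each of its members, and let $|l_i\wedge l_j|$ be the absolute value of the determinant formed by the bases of $l_i$ and $l_j$. The number
\[
\beta(l_1,l_2;l_3,l_4)=\log\frac{|l_1\wedge l_3|\,|l_2\wedge l_4|}{|l_1\wedge l_4|\,|l_2\wedge l_3|}
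\]
is independent of the bases and invariant under $\Sp(2n,\R)$. Up to the order of the arguments, it is the logarithm of Labourie's cross-ratio \cite{Lab}. Directly from the formula,
\begin{equation}\label{eq:beta}
\beta(l_1,l_2;l_3,l_4)=\beta(l_3,l_4;l_1,l_2),\qquad \beta(l_\infty,0;X,Y)=D(X,Y).
\end{equation}

\subsection{$\R$-tubes}\label{sec:tubes}
The \emph{$\R$-tube} with endpoints $0$ and $l_\infty$ is $\Yy_{0,l_\infty}=\{iZ\mid Z>0\}$. Its translates define a tube $\Yy_{l,l'}$ for each unordered transverse pair $\{l,l'\}$. A tube is totally geodesic, has half the dimension of $\Xx$, and determines its endpoints. Two tubes are \emph{orthogonal} if they meet at a point where their tangent spaces are orthogonal.

The tubes orthogonal to $\Yy_{0,l_\infty}$ are exactly the $\Yy_{-Z,Z}$ with $Z>0$, and the point of intersection is $iZ$. To see this, use $\GL(n,\R)$ to reduce to the point $i\Id$. The symplectic map $T\mapsto(T-\Id)(T+\Id)^{-1}$ fixes that point, has derivative $-i$ there, and carries $\Yy_{0,l_\infty}$ to $\Yy_{-\Id,\Id}$. So the two tangent spaces are orthogonal complements, and a tube through a point is determined by its tangent space there.

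The reflection in $\Yy_{0,l_\infty}$ acts on Lagrangians by $T\mapsto-T$. Hence the reflection in any tube exchanges the endpoints of each tube orthogonal to it. Conjugating by the maps just used, we find that the reflection in $\Yy_{-Z,Z}$ acts by $T\mapsto ZT^{-1}Z$.

\section{Maximal representations}\label{sec:max}

Fix a complete hyperbolic metric of finite area on the interior of $\Sigma$, so that the free group $\Gamma$ acts on $\hyp$ and on $\Sone=\partial\hyp$. A representation is maximal if its Toledo invariant is as large as possible. We use this only through the following result.

\begin{theor}[{\cite[Theorems 8 and 3]{BIW}}]\label{thm:BIW}
A representation $\rho:\Gamma\to\Sp(2n,\R)$ is maximal if and only if there is a left continuous $\rho$-equivariant map $\phi:\Sone\to\Ll$ sending positively oriented triples to maximal triples. For $n=1$, this happens if and only if $\rho$ lifts the holonomy of a hyperbolization, that is, of a complete hyperbolic metric on the interior of $\Sigma$.
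\end{theor}

Writing $\R^{2n}=\R^2\otimes\R^n$, the diagonal copy of $\SL(2,\R)$ in $\Sp(2n,\R)$ acts on the first factor and its centralizer $\On$ acts on the second.

\begin{definition}
The representation $\rho$ is a \emph{diagonal embedding of a hyperbolization} if it is conjugate to $\rho_0\otimes\chi$, where $\rho_0:\Gamma\to\SL(2,\R)$ lifts the holonomy of a hyperbolization and $\chi:\Gamma\to\On$ is a homomorphism.
\end{definition}

From now on $\rho$ is as in Theorem \ref{thm:main} and $\phi$ is as in Theorem \ref{thm:BIW}. We conjugate $\rho$ freely in order to put Lagrangians in a convenient position.

Let $P\subset\Sone$ be the dense set of parabolic fixed points of $\Gamma$, which we call \emph{cusps}. For $p\in P$, let $\gamma_p$ be the generator of the stabilizer of $p$ that moves $\Sone\setminus\{p\}$ in the positive direction. Up to inversion, which affects neither lengths nor tubes, the $\gamma_p$ are all the primitive peripheral elements.

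\begin{lem}\label{lem:order}
At each cusp $p$, the map $\phi$ has a left limit $L_p$ and a right limit $R_p$. They are, respectively, the attracting and the repelling Lagrangian of $\rho(\gamma_p)$. If $p_1,\dots,p_m$ are distinct cusps in positive cyclic order and $m\geq2$, then $(L_{p_1},R_{p_1},\dots,L_{p_m},R_{p_m})$ is maximal.
\end{lem}

\begin{proof}
Take $z\neq p$ and assume $\phi(z)=l_\infty$. By \eqref{eq:max}, $\phi$ is a strictly increasing function from the line $\Sone\setminus\{z\}$ to $\Sym(n,\R)$. Each real function $\langle\phi(\cdot)v,v\rangle$ is then monotone, so the one-sided limits exist, and
\begin{equation}\label{eq:limits}
\phi(x)<L_p\leq R_p<\phi(y)\qquad\text{for }x<p<y.
\end{equation}
Both limits depend equivariantly on $p$, so they are fixed by $g=\rho(\gamma_p)$.

Fix $x<p$ and put $T_k=\phi(\gamma_p^kx)=g^kT_0$. Then $T_k\to L_p$, and $(T_0,T_1,L_p)$ is maximal by \eqref{eq:limits}. Now change the chart so that $L_p=l_\infty$, and let $A$ be the restriction of $g$ to $L_p$. In this chart $T_0<T_1$ and
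\[
T_k=T_0+\sum_{j=0}^{k-1}A^j(T_1-T_0)\,\tA^j.
\]
Convergence to $l_\infty$ means that $T_k^{-1}\to0$. Since $T_k\geq T_0$, it follows that $\langle T_kv,v\rangle\to+\infty$ for every $v\neq0$. Thus $\tA^jv$ never decays exponentially, and $A$ has no eigenvalue of modulus less than one. As $g$ is Shilov hyperbolic, $L_p$ is its attracting Lagrangian. The same argument, with $\gamma_p^{-1}$ and the inequalities reversed, shows that $R_p$ is the repelling one.

In particular $L_p$ and $R_p$ are transverse, so $L_p<R_p$ in \eqref{eq:limits}. For the last assertion choose $z$ in the arc from $p_m$ to $p_1$. Then \eqref{eq:limits} gives $L_{p_1}<R_{p_1}<\dots<L_{p_m}<R_{p_m}$, and \eqref{eq:max} applies.
\end{proof}

By a \emph{chart at $p$} we mean a normalization with $(L_p,R_p)=(l_\infty,0)$. We order the other cusps along the line $\Sone\setminus\{p\}$. In such a chart Lemma \ref{lem:order} says that
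\begin{equation}\label{eq:chart}
0<L_x<R_x<L_y<R_y\qquad\text{for cusps }x<y,
\end{equation}
and that $\rho(\gamma_p)$ acts by $T\mapsto AT\tA$, where all eigenvalues of $A$ have modulus larger than one.

\section{Orthotubes}\label{sec:ortho}

The function
\[
f(t)=2\log\coth(t/2),\qquad t>0,
\]
has derivative $-2/\sinh t$. So it is a strictly decreasing and strictly convex bijection of $(0,\infty)$.

\begin{lem}\label{lem:ortho}
If $0<X<Y$, exactly one tube is orthogonal to both $\Yy_{0,l_\infty}$ and $\Yy_{X,Y}$. If $v$ is the vectorial distance between its two intersection points with them, the logarithms of the eigenvalues of $X^{-1}Y$ are $f(v_1),\dots,f(v_n)$.
\end{lem}

\begin{proof}
Using $\GL(n,\R)$, assume that $X=\Id$ and $Y=\diag(\coth^2(t_j/2))$ with $t_1\geq\dots\geq t_n>0$. A common orthogonal has the form $\Yy_{-Z,Z}$, and its reflection sends $X$ to $Y$. Hence $Z^2=Y$, which proves uniqueness.

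For $t>0$, the quadruples $(\infty,0,1,\coth^2(t/2))$ and $(e^t,-e^t,-1,1)$ in $\R\mathrm P^1$ are positively oriented and have the same cross-ratio. So an element of $\SL(2,\R)^n<\Sp(2n,\R)$ carries $(l_\infty,0,X,Y)$ to $(W,-W,-\Id,\Id)$, where $W=\diag(e^{t_j})$. In this position $\Yy_{0,l_\infty}$ is a common orthogonal, with intersection points $iW$ and $i\Id$. Therefore $v_j=t_j$.
\end{proof}

The tube associated to $\gamma_p$ is $\Yy_{L_p,R_p}$. By \eqref{eq:chart} and Lemma \ref{lem:ortho}, the following definition makes sense.

\begin{definition}
The \emph{orthotube} $\alpha=\alpha(p,q)$ of two distinct cusps is the tube orthogonal to $\Yy_{L_p,R_p}$ and $\Yy_{L_q,R_q}$. Its lengths $\ellC(\alpha)$, $\ellF(\alpha)$ and $\ellR(\alpha)$ are the distances between the two intersection points. The set $\ort$ is indexed by the unordered pairs $\{p,q\}$ modulo $\Gamma$, and $\ort(\gamma_p)$ by the cusps $q\neq p$ modulo $\langle\gamma_p\rangle$.
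\end{definition}

In a chart at $p$, Lemma \ref{lem:ortho} gives, for $\alpha=\alpha(p,q)$,
\begin{equation}\label{eq:gap}
D(L_q,R_q)=\sum_{j=1}^nf\big(\ellC(\alpha)_j\big),\qquad M(L_q,R_q)=f\big(\ellC(\alpha)_n\big).
\end{equation}

\begin{remark}\label{rem:twice}
No element of $\Gamma$ exchanges two cusps, since it would have order two. So each element of $\ort$ is counted exactly twice when we sum over $\ort(\gamma)$ for one $\gamma$ from each boundary component.
\end{remark}

\section{Strategy of proof}\label{sec:strategy}

In a chart at $p$, the function $\log\det$ turns the other cusps $q$ into disjoint intervals $[\log\det L_q,\log\det R_q]$ of the real line, the \emph{gaps}. The element $\gamma_p$ translates this line by $2\ellF(\gamma_p)$, and Theorem \ref{thm:id} says that the gaps fill a period.

We insert the gaps one generation at a time, following an ideal triangulation away from $p$. After each generation, what remains is a union of intervals, which we think of as the shadows cast on $p$ by the edges reached at that stage. Instead of estimating these shadows, we add them up over all generations. By $\Gamma$-invariance, summing over all edges for one cusp amounts to summing over cusps for finitely many edges. For one edge the sum is finite, because the symmetry of $\beta$ turns its terms into the lengths of disjoint subintervals of a bounded interval.

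\section{The identity}\label{sec:identity}

If $(p,a,b)$ is a positively oriented triple of cusps, the \emph{shadow} of $(a,b)$ on $p$ is
\[
\sh_p(a,b)=\beta(L_p,R_p;R_a,L_b).
\]
It is a $\Gamma$-invariant function of the triple. In a chart at $p$ it equals $D(R_a,L_b)>0$, the length of the interval between the gaps of $a$ and $b$.

\begin{lem}\label{lem:edge}
For any two distinct cusps $a$ and $b$ we have $\sum_p\sh_p(a,b)<\infty$, where $p$ runs over all cusps such that $(p,a,b)$ is positively oriented.
\end{lem}

\begin{proof}
Normalize so that $(R_a,L_b)=(l_\infty,0)$. Take finitely many such cusps $p_1,\dots,p_m$, listed in order along the arc from $b$ to $a$. By Lemma \ref{lem:order} and \eqref{eq:max},
\[
0<R_b<L_{p_1}<R_{p_1}<\dots<L_{p_m}<R_{p_m}<L_a.
\]
Hence \eqref{eq:beta} gives
\[
\sum_{i}\sh_{p_i}(a,b)=\sum_i\beta(l_\infty,0;L_{p_i},R_{p_i})=\sum_iD(L_{p_i},R_{p_i})\leq D(R_b,L_a).\qedhere
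\]
\end{proof}

For the rest of the paper we fix a cusp $p$ and write $\gamma=\gamma_p$.

\begin{prop}\label{prop:small}
Let $x<y$ be cusps different from $p$, and let $\varepsilon>0$. There are cusps $x=q_0<q_1<\dots<q_m=y$ such that $\sum_{i<m}\sh_p(q_i,q_{i+1})<\varepsilon$.
\end{prop}

\begin{proof}
Lift an ideal triangulation of $\Gamma\backslash\hyp$ to $\hyp$. Its set of vertices is $P$, and its oriented edges fall into finitely many $\Gamma$-orbits, with representatives $e_1,\dots,e_N$. Use the upper half-plane with $p=\infty$. Let $E$ be the set of edges that do not end at $p$, each written as $(a,b)$ with $a<b$.

Write $e\in E$ as $\eta e_j$ with $\eta\in\Gamma$. Then $\sh_p(e)=\sh_{\eta^{-1}p}(e_j)$. If $e'=\eta'e_j$ and $\eta'^{-1}p=\eta^{-1}p$, then $\eta'\eta^{-1}$ fixes $p$ and sends $e$ to $e'$. So edges that are distinct modulo $\langle\gamma\rangle$ give distinct pairs $(j,\eta^{-1}p)$, and Lemma \ref{lem:edge} yields
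\begin{equation}\label{eq:unfold}
\sum_{e\in E/\langle\gamma\rangle}\sh_p(e)\ \leq\ \sum_{j=1}^N\sum_{p'}\sh_{p'}(e_j)\ <\ \infty.
\end{equation}

Let $E_0\subset E$ consist of the sides opposite to $p$ in the triangles with a vertex at $p$. Obtain $E_{k+1}$ from $E_k$ by replacing each edge with the other two sides of the triangle below it. Each $E_k$ is a $\gamma$-invariant chain of semicircles, joining the consecutive points of a discrete set $P_k\subset\R$. The sets $P_k$ increase. They exhaust $P\setminus\{p\}$, because any triangle can be reached from one with a vertex at $p$ by crossing finitely many edges.

An edge of $E_k$ lies below exactly $k$ other edges of $E$, so the sets $E_k$ are disjoint. By \eqref{eq:unfold}, the numbers
\[
\sigma_k=\sum_{e\in E_k/\langle\gamma\rangle}\sh_p(e)
\]
have a finite sum, and therefore tend to zero. Fix $K\geq1$ with $y\leq\gamma^Kx$, and choose $k$ such that $x,y\in P_k$ and $K\sigma_k<\varepsilon$. The points of $P_k\cap[x,y]$ are as required.
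\end{proof}

\begin{cor}\label{cor:DM}
In a chart at $p$, for all cusps $x<y$,
\[
D(L_x,L_y)=\sum_{x\leq q<y}D(L_q,R_q)\qquad\text{and}\qquad M(L_x,L_y)\leq\sum_{x\leq q<y}M(L_q,R_q),
\]
where the sums run over cusps $q$.
\end{cor}

\begin{proof}
Any cusps $x=q_0<\dots<q_m=y$ give a chain $L_{q_0}<R_{q_0}<L_{q_1}<\dots<L_{q_m}$. Put $\sigma=\sum_{i<m}D(R_{q_i},L_{q_{i+1}})$. Since $D$ is additive, $M$ is subadditive and $M\leq D$,
\[
D(L_x,L_y)=\sum_{i<m}D(L_{q_i},R_{q_i})+\sigma,\qquad M(L_x,L_y)\leq\sum_{i<m}M(L_{q_i},R_{q_i})+\sigma.
\]
As $\sigma>0$, every finite partial sum of the first series is at most $D(L_x,L_y)$. The two remaining inequalities hold because $\sigma$ can be made arbitrarily small, by Proposition \ref{prop:small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:id}]
Take a cusp $x\neq p$ and a chart at $p$ with $L_x=\Id$. Then $L_{\gamma x}=A\,\tA$, and the cusps $x\leq q<\gamma x$ represent each element of $\ort(\gamma)$ once. We have $D(\Id,A\,\tA)=2\log|\det A|=2\ellF(\gamma)$, so Corollary \ref{cor:DM} and \eqref{eq:gap} give
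\begin{equation}\label{eq:id}
2\ellF(\gamma)=\sum_{x\leq q<\gamma x}\beta(L_p,R_p;L_q,R_q)=\sum_{\alpha\in\ort(\gamma)}\sum_{j=1}^nf\big(\ellC(\alpha)_j\big).
\end{equation}
This is the theorem, and the first equality is its cross-ratio form.
\end{proof}

In the same chart $M(\Id,A\,\tA)=2\log\|A\|\geq\ellC(\gamma)_1$, since the operator norm bounds the spectral radius. So the second half of Corollary \ref{cor:DM}, together with \eqref{eq:gap}, gives
\begin{equation}\label{eq:top}
\ellC(\gamma)_1\leq\sum_{\alpha\in\ort(\gamma)}f\big(\ellC(\alpha)_n\big).
\end{equation}

\section{The inequalities}\label{sec:ineq}

\subsection{The Finsler and Riemannian metrics}
We treat the two metrics together. For an orthotube as for an element of $\Gamma$, the numbers $\frac2n\ellF$ and $\frac1{\sqrt n}\ellR$ are the arithmetic and the quadratic mean of the coordinates of $\ellC$. Call an orthotube \emph{balanced} if these coordinates are all equal.

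\begin{prop}\label{prop:chain}
With all sums taken over $\alpha\in\ort(\gamma)$, put
\[
S_R=\sum f\Big(\frac{\ellR(\alpha)}{\sqrt n}\Big),\qquad S_F=\sum f\Big(\frac{2\ellF(\alpha)}n\Big),\qquad S=\sum f\big(\ellC(\alpha)_n\big),
\]
and let $t_F=\frac2n\ellF(\gamma)$ and $t_R=\frac1{\sqrt n}\ellR(\gamma)$. Then
\[
S_R\ \leq\ S_F\ \leq\ t_F\ \leq\ t_R\ \leq\ \ellC(\gamma)_1\ \leq\ S\ <\ \infty.
\]
Each of the four equalities $S_F=t_F$, $t_F=S$, $S_R=t_R$ and $t_R=S$ holds if and only if every $\alpha\in\ort(\gamma)$ is balanced.
\end{prop}

\begin{proof}
The arithmetic mean is at most the quadratic mean, which is at most the maximum. As $f$ is decreasing, this proves the first, third and fourth inequalities. By \eqref{eq:id},
\[
t_F=\sum_\alpha\frac1n\sum_{j=1}^nf\big(\ellC(\alpha)_j\big).
\]
So the second inequality follows from the convexity of $f$, and $S\leq nt_F<\infty$. The fifth inequality is \eqref{eq:top}.

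If every $\alpha$ is balanced, then $S_R=S$ and the six quantities coincide. Conversely, if $S_F=t_F$ or $t_F=S$, compare the two series term by term. Every $\alpha$ is then balanced, by strict convexity in the first case and by strict monotonicity in the second. If $S_R=t_R$, the chain gives $S_F=t_F$. If $t_R=S$, it gives $t_R=\ellC(\gamma)_1$. The coordinates of $\ellC(\gamma)$ are then all equal, so $t_F=t_R=S$.
\end{proof}

\subsection{The case of equality}

\begin{prop}\label{prop:rigid}
Every $\alpha\in\ort(\gamma)$ is balanced if and only if $\rho$ is a diagonal embedding of a hyperbolization.
\end{prop}

\begin{proof}
Consider the circle of Lagrangians
\[
\mathcal C=\{l\otimes\R^n\mid l\in\R\mathrm P^1\}=\{t\,\Id\mid t\in\R\}\cup\{l_\infty\}.
\]
The diagonal $\SL(2,\R)$ acts on it as on $\R\mathrm P^1$, and $\On$ acts trivially. A triple in $\mathcal C$ is maximal exactly when it is positively oriented.

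Suppose that $\rho=\rho_0\otimes\chi$. For each cusp $q$, the element $\rho_0(\gamma_q)$ is hyperbolic because $\rho(\gamma_q)$ is Shilov hyperbolic, and therefore $L_q,R_q\in\mathcal C$. We can pass to a chart at $p$ by an element of the diagonal $\SL(2,\R)$. There $L_q$ and $R_q$ are scalar for all $q\neq p$, so $\alpha(p,q)$ is balanced by Lemma \ref{lem:ortho}.

Conversely, suppose that every $\alpha(p,q)$ is balanced, and work in a chart at $p$. By \eqref{eq:gap}, $M(L_q,R_q)=\frac1nD(L_q,R_q)$ for all $q\neq p$. Corollary \ref{cor:DM} then gives $M(L_x,L_y)\leq\frac1nD(L_x,L_y)$ for all cusps $x<y$. By the equality case of \eqref{eq:DM}, the matrices $L_q$ and $R_q$, for $q\neq p$, are all proportional to one another. Choose the chart so that $L_x=\Id$ for some $x$. Then $L_q,R_q\in\mathcal C$ for every cusp $q$. Since $\phi$ is left continuous, we have $\phi(q)=L_q$, and since $P$ is dense, $\phi(\Sone)\subset\mathcal C$.

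For $\eta\in\Gamma$, the element $\rho(\eta)$ sends $(l_\infty,0,\Id)=(L_p,R_p,L_x)$ to a maximal triple in $\mathcal C$. Some $h$ in the diagonal $\SL(2,\R)$ sends it to the same triple, so $\rho(\eta)=h\otimes k$ with $k\in\On$. Choosing $h$ and $k$ for each element of a free basis of $\Gamma$, we obtain homomorphisms $\rho_0$ and $\chi$ with $\rho=\rho_0\otimes\chi$. The map $\phi:\Sone\to\mathcal C\cong\R\mathrm P^1$ is $\rho_0$-equivariant, left continuous and preserves positive triples. By Theorem \ref{thm:BIW} for $n=1$, $\rho_0$ lifts the holonomy of a hyperbolization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:chain} to one element $\gamma$ from each boundary component. By Remark \ref{rem:twice}, adding the inequalities $S\geq t_F\geq S_F$ and multiplying by $n/2$ gives \eqref{A1}. Adding the inequalities $S\geq t_R\geq S_R$ and multiplying by $\sqrt n$ gives \eqref{A2}. All the terms are finite, so one of the resulting inequalities is an equality exactly when it is so for each boundary component. By Propositions \ref{prop:chain} and \ref{prop:rigid}, this happens if and only if $\rho$ is a diagonal embedding of a hyperbolization.
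\end{proof}

\end{document}
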